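\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lbd}{\lambda}
\DeclareMathOperator{\Id}{Id}
\newcommand{\e}{\mathrm{e}}
\newcommand{\prts}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pfrac}[2]{\prts{\dfrac{#1}{#2}}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\def\cA{\EuScript{A}}
\def\cB{\EuScript{B}}
\def\cF{\EuScript{F}}
\def\cV{\EuScript{V}}
\def\cX{\EuScript{X}}

\begin{document}
\title[Stable manifolds for $(\mu,\nu)$-dichotomies: a short proof]
   {A short proof of the local stable manifold theorem for nonuniform
   $(\mu,\nu)$-dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
   We give a short proof of the theorem of Bento and Silva on local stable
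   manifolds for difference equations whose linear part has a nonuniform
   $(\mu,\nu)$-dichotomy. It uses one estimate of the nonlinear term and one
   contraction, acting on sequences of vectors. The radii of the manifolds are
   unchanged, and the decay estimate holds on larger balls with half the
   constant. We show by an example that the original uniqueness assertion
   needs a qualification, and we prove it in the corrected form. The
   dependence on the perturbation follows in a few lines.
\end{abstract}
\maketitle

\section{Introduction}
Our aim is to simplify the construction of local stable manifolds for the
equation
   $$ x_{m+1}=A_m x_m+f_m(x_m), \quad m\in\N,$$
in a Banach space $X$, when the linear part has a nonuniform dichotomy with
arbitrary growth rates and the maps $f_m\colon X\to X$ vanish at the origin and
satisfy
   $$ \|f_m(u)-f_m(v)\|\le c\|u-v\|(\|u\|+\|v\|)^q.$$
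The existence of these manifolds is Theorem~1 of Bento and
Silva~\cite{BS-2012}. Throughout, we refer to the arXiv version of that paper
from May 2011.

Exponential dichotomies go back to Perron~\cite{Perron-1930}, and stable
manifolds under nonuniform hyperbolicity to Pesin~\cite{Pesin-1976}. Barreira
and Valls~\cite{BV-2006} treated difference equations with a nonuniform
exponential dichotomy. The theorem in~\cite{BS-2012} extends their result to
general rates, including polynomial ones, and dichotomies with four different
rates were later considered by Zhang, Fan and Yang~\cite{ZFY}.

The proof in~\cite{BS-2012} has two levels. A candidate family of graphs is
extended from balls to whole subspaces, and a first contraction produces the
dynamics on it. The dependence of this dynamics on the graphs is then
estimated, and a second contraction selects the graphs. Both contractions act
on sequences of Lipschitz functions. In~\cite{BS-2016} the same authors use
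the two levels to prove a global theorem for more general dichotomies, and
deduce from it a local theorem with no uniqueness assertion. For random
systems, Bento and Vilarinho~\cite{BVi} merge the two levels into one
contraction, whose unknown is still a pair of families of Lipschitz functions.
Short arguments are also available in related settings, by
suspension~\cite{BDV} or by rescaling time~\cite{DS}, but they are reductions
to another stable manifold theorem.

Here the unknown is a single trajectory. This is the classical method of
Lyapunov and Perron~\cite{Perron-1929}, and we claim no novelty for it. Its
formulation in sequence spaces is found in Irwin~\cite{Irwin} and in
Abbondandolo and Majer~\cite{AM}, and with exponential weights
in~\cite{Pesin-1976}. The treatment of summable perturbations by a Green
function is also classical~\cite{Coppel}, and nonuniform stable manifolds are
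characterized by the decay of their trajectories in~\cite{BV-2008}.

What we add are two observations that make the method give the exact radii
of~\cite{BS-2012} with almost no computation. First, for the weight $\mu_m^a$
given by the stable rate, the stable and unstable halves of the Green function
obey the same bound. One inequality, \eqref{eq:key} below, then yields the
contraction, the Lipschitz constant of the graphs, the decay and the
uniqueness. Second, the ball on which this inequality gives a contraction
grows with the initial time, even when the manifolds shrink. A tail of a
trajectory in one ball therefore lies in the later ball, and invariance
follows from uniqueness. We need no metric space of graphs, no extension or
cut-off, no adapted norms and no comparison of the dynamics on two graphs. The
only theorem used is the contraction principle.

Section~\ref{sec:main} contains the definitions and the statement, and compares
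it with the original one. Section~\ref{sec:examples} has two examples, the
second of which explains the form of the uniqueness assertion. The proof is in
Section~\ref{sec:proof}, and Section~\ref{sec:pert} deals with the dependence
on the maps $f_m$.

\section{Main Result}\label{sec:main}
We keep the notation of~\cite{BS-2012}, with $\N=\set{1,2,\dots}$. A
\textit{growth rate} is an increasing unbounded sequence $(\mu_n)_{n\ge0}$ with
$\mu_0\ge1$. Let $A_n$, $n\in\N$, be invertible bounded linear operators on a
Banach space $X$, and write $\cA_{n,n}=\Id$ and $\cA_{m,n}=A_{m-1}\cdots A_n$
for $m>n$. For growth rates $\mu$ and $\nu$, the equation
\begin{equation}\label{eq:lin}
   x_{m+1}=A_mx_m, \quad m\in\N,
\end{equation}
has a \textit{nonuniform $(\mu,\nu)$-dichotomy}, with constants $a<0\le b$,
$\eps\ge0$ and $D\ge1$, if there are projections $P_n$ and $Q_n=\Id-P_n$ such
that, whenever $m\ge n$, we have $P_m\cA_{m,n}=\cA_{m,n}P_n$ and
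\begin{align}
   \|\cA_{m,n}P_n\| &\le D\pfrac{\mu_m}{\mu_{n-1}}^a\nu_{n-1}^\eps,
      \label{eq:dich1}\\
   \|\cA_{m,n}^{-1}Q_m\| &\le D\pfrac{\mu_{m-1}}{\mu_n}^{-b}\nu_{m-1}^\eps.
      \label{eq:dich2}
\end{align}
Put $E_n=P_n(X)$ and $F_n=Q_n(X)$. A pair $(\xi,\eta)\in E_n\times F_n$ stands
for the vector $\xi+\eta$, and $B_n(r)=\set{\xi\in E_n:\|\xi\|<r}$.

The perturbations are maps $f_m\colon X\to X$ such that
\begin{equation}\label{eq:f}
   f_m(0)=0, \qquad \|f_m(u)-f_m(v)\|\le c\|u-v\|(\|u\|+\|v\|)^q
\end{equation}
for all $m\in\N$ and $u,v\in X$. Let $\cF_{n,n}=\Id$ and
   $$ \cF_{m,n}=(A_{m-1}+f_{m-1})\circ\cdots\circ(A_n+f_n), \quad m>n.$$
A \textit{trajectory} is a sequence $v=(v_m)_{m\ge n}$ with
$v_m=\cF_{m,n}(v_n)$.

For $\delta>0$ and a positive sequence $\beta$, the set $\cX_{\delta,\beta}$
consists of the sequences $\phi=(\phi_n)_{n\in\N}$ of $1$-Lipschitz maps
$\phi_n\colon B_n(\delta\beta_n)\to F_n$ with $\phi_n(0)=0$. Their graphs are
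   $$ \cV_{\phi,n,\delta,\beta}
      =\set{(\xi,\phi_n(\xi)):\xi\in B_n(\delta\beta_n)},$$
and the same notation is used for the graphs over smaller balls.

\begin{theorem}\label{thm:main}
   Let equation~\eqref{eq:lin} have a nonuniform $(\mu,\nu)$-dichotomy, and
   let~\eqref{eq:f} hold with $c>0$ and $q>0$. Suppose that
   \begin{equation}\label{eq:limit}
      \lim_{m\to\infty}\mu_m^a\mu_{m-1}^{-b}\nu_{m-1}^\eps=0
   \end{equation}
   and that the sums $S_n=\sum_{k=n}^\infty\mu_k^{aq}\nu_k^\eps$ are finite.
   Set
   \begin{equation}\label{eq:beta}
      \beta_n=\frac{\mu_{n-1}^a}{\nu_{n-1}^{\eps(1+1/q)}S_n^{1/q}},
      \qquad \tilde\beta_n=\beta_n\nu_{n-1}^{-\eps},
   \end{equation}
   and suppose that, for some $K\ge1$,
   \begin{equation}\label{eq:K}
      \frac{\mu_m^a\beta_m^{-1}}{\mu_{n-1}^a\beta_n^{-1}}\le K
      \quad\text{whenever } m\ge n\ge1.
   \end{equation}
   Let $C>D$, and let $\delta>0$ be so small that $\theta=cD(4C\delta)^q$
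   satisfies
   \begin{equation}\label{eq:delta}
      D+2C\theta\le C \quad\text{and}\quad C\theta\le1.
   \end{equation}
   Then there is a unique $\phi\in\cX_{\delta,\beta}$ such that, for all
   $m\ge n\ge1$,
   \begin{equation}\label{eq:inv}
      \cF_{m,n}(\cV_{\phi,n,\delta/(CK),\tilde\beta})
      \subseteq\cV_{\phi,m,\delta,\beta}
   \end{equation}
   and, for all $\xi,\bar\xi\in B_n(\delta\beta_n)$,
   \begin{equation}\label{eq:decay}
      \|\cF_{m,n}(\xi,\phi_n(\xi))-\cF_{m,n}(\bar\xi,\phi_n(\bar\xi))\|
      \le C\pfrac{\mu_m}{\mu_{n-1}}^a\nu_{n-1}^\eps\|\xi-\bar\xi\|.
   \end{equation}
   Moreover, if $\psi\in\cX_{\delta,\beta}$ is only assumed to
   satisfy~\eqref{eq:inv}, then $\psi_n=\phi_n$ on
   $B_n(\delta\tilde\beta_n/(CK))$ for every $n\in\N$.
\end{theorem}

In~\cite{BS-2012} it is assumed that $q>1$, and~\eqref{eq:decay} is stated with
$2C$ in place of $C$ and only on the smaller balls
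$B_n(\delta\tilde\beta_n/(CK))$. That statement also says that~\eqref{eq:inv}
alone determines $\phi$ in $\cX_{\delta,\beta}$. Taken literally this is false,
as Example~\ref{ex:nonunique} shows. Theorem~\ref{thm:main} gives both natural
corrections: invariance alone determines $\phi$ on the smaller balls, and
together with~\eqref{eq:decay} it determines $\phi$ everywhere.

\section{Examples}\label{sec:examples}
We first recall the exponential case from~\cite[Example~2]{BS-2012}, and then
use it to test uniqueness. Neither example is needed in the proof.

\begin{example}\label{ex:exp}
   Let $\mu_n=\nu_n=\e^n$ and $a+\eps(1+2/q)\le0$. Then $a+\eps<b$ and
   $aq+\eps<0$, so~\eqref{eq:limit} holds and $S_n$ is finite. The number
   $\beta_n$ is a constant multiple of $\e^{-\eps(1+2/q)n}$, and~\eqref{eq:K}
   holds with $K=1$. For $C=2D$, condition~\eqref{eq:delta} is met by every
   $\delta\le(8D)^{-1}(4cD^2)^{-1/q}$.
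\end{example}

\begin{example}\label{ex:nonunique}
   In the Euclidean plane take $A_m(s,t)=(s/\e,t)$, $P_m(s,t)=(s,0)$ and
   $f_m=0$. This is a case of Example~\ref{ex:exp}, with $a=-1$, $b=\eps=0$,
   $D=\e$, $K=1$ and any $c$ and $q$. Here $\beta_n=\tilde\beta_n=\beta_1$ for
   all $n$. Given any $C>D$ and $\delta>0$, define
      $$ \psi_1(s,0)=\prts{0,\max\set{0,|s|-\delta\beta_1/C}},
         \qquad \psi_n=0 \text{ for } n\ge2.$$
   Since $C>1$, the sequence $\psi$ is a nonzero element of
   $\cX_{\delta,\beta}$. For both $\psi$ and the zero sequence, the graph over
   each smaller ball is the segment $\set{(s,0):|s|<\delta\beta_1/C}$, which
   every $\cF_{m,n}$ maps into itself. Hence both sequences
   satisfy~\eqref{eq:inv}, and both satisfy~\eqref{eq:decay} on the smaller
   balls.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Put $\lbd_n=\mu_{n-1}^{-a}\nu_{n-1}^\eps$ and $R_n=2C\delta S_n^{-1/q}$. The
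radii $R_n$ increase with $n$, and~\eqref{eq:beta} gives
\begin{equation}\label{eq:size}
   2C\lbd_n\|\xi\|\le\nu_{n-1}^{-\eps/q}R_n\le R_n
   \quad\text{for } \xi\in B_n(\delta\beta_n).
\end{equation}
Consider the Green function
   $$ G_{m,k}=
      \begin{cases}
         \cA_{m,k+1}P_{k+1} & \text{if } k<m,\\
         -\cA_{k+1,m}^{-1}Q_{k+1} & \text{if } k\ge m.
      \end{cases}$$
Note that $G_{m+1,k}-A_mG_{m,k}$ equals $\Id$ for $k=m$ and $0$ otherwise, and
that $P_mG_{m,k}=0$ for $k\ge m$. Since $(\mu_m/\mu_k)^b\le(\mu_m/\mu_k)^a$
when $k\ge m$, the bounds~\eqref{eq:dich1} and~\eqref{eq:dich2} combine into
\begin{equation}\label{eq:G}
   \mu_m^{-a}\|G_{m,k}\|\le D\mu_k^{-a}\nu_k^\eps
   \quad\text{for all } m,k\in\N.
\end{equation}

Fix $n\in\N$, and let $\cB_n$ be the Banach space of sequences
$v=(v_m)_{m\ge n}$ in $X$ with
   $$ \|v\|_n=\sup_{m\ge n}\mu_m^{-a}\|v_m\|<\infty.$$
For $\xi\in E_n$, $v\in\cB_n$ and $m\ge n$ define
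   $$ (L\xi)_m=\cA_{m,n}\xi, \qquad (Nv)_m=\sum_{k=n}^\infty G_{m,k}f_k(v_k).$$
By~\eqref{eq:dich1} we have $\|L\xi\|_n\le D\lbd_n\|\xi\|$. If
$\|u\|_n,\|v\|_n\le r$, then~\eqref{eq:f} and~\eqref{eq:G} give
   $$ \mu_m^{-a}\|G_{m,k}(f_k(u_k)-f_k(v_k))\|
      \le cD(2r)^q\mu_k^{aq}\nu_k^\eps\,\|u-v\|_n.$$
We sum over $k\ge n$. The case $u=0$ shows that the series defining $Nv$
converge absolutely and that $Nv\in\cB_n$. As $cD(2r)^qS_n=\theta(r/R_n)^q$,
the general case reads
\begin{equation}\label{eq:key}
   \|Nu-Nv\|_n\le\theta\,(r/R_n)^q\,\|u-v\|_n
   \quad\text{whenever } \|u\|_n,\|v\|_n\le r.
\end{equation}

\begin{lemma}\label{lem:orbit}
   For each $\xi\in B_n(\delta\beta_n)$ there is exactly one trajectory
   $v=v^\xi$ with $P_nv_n=\xi$ and $\|v\|_n\le R_n$. It satisfies
   $v^\xi=L\xi+Nv^\xi$ and, for all $\xi,\bar\xi\in B_n(\delta\beta_n)$,
   \begin{equation}\label{eq:lip}
      \|v^\xi-v^{\bar\xi}\|_n\le C\lbd_n\|\xi-\bar\xi\|,
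      \qquad \|v^\xi\|_n\le C\lbd_n\|\xi\|.
   \end{equation}
\end{lemma}

\begin{proof}
   Given $v\in\cB_n$, let $z=v-L\xi-Nv\in\cB_n$. The identities noted for $G$
   give
      $$ z_{m+1}-A_mz_m=v_{m+1}-A_mv_m-f_m(v_m), \qquad P_nz_n=P_nv_n-\xi.$$
   So if $z=0$, then $v$ is a trajectory with $P_nv_n=\xi$. Conversely, if $v$
   is such a trajectory, then $z_m=\cA_{m,n}z_n$ and $z_n\in F_n$.
   By~\eqref{eq:dich2} and~\eqref{eq:limit},
      $$ \|z_n\|=\|\cA_{m,n}^{-1}Q_mz_m\|
         \le D\mu_n^b\|z\|_n\,\mu_m^a\mu_{m-1}^{-b}\nu_{m-1}^\eps
         \to0 \quad\text{as } m\to\infty,$$
   and so $z=0$. The trajectories we seek are therefore the fixed points of
   $v\mapsto L\xi+Nv$ in the closed ball $\|v\|_n\le R_n$.

   By~\eqref{eq:key} this map is $\theta$-Lipschitz on the ball, and
   $\theta<1/2$ by~\eqref{eq:delta}. It sends $0$ to $L\xi$, and
   $\|L\xi\|_n\le R_n/2$ by~\eqref{eq:size}. Hence it is a contraction of the
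   ball into itself and has a unique fixed point $v^\xi$. Subtracting the
   equations for $v^\xi$ and $v^{\bar\xi}$, we get
      $$ (1-\theta)\|v^\xi-v^{\bar\xi}\|_n\le D\lbd_n\|\xi-\bar\xi\|.$$
   This proves~\eqref{eq:lip}, because $D\le(1-\theta)C$ and $v^0=0$.
\end{proof}

\begin{lemma}\label{lem:stable}
   Let $v$ be a trajectory with $\xi=P_nv_n\in B_n(\delta\beta_n)$, and let
   $m\ge n$. If $\|v_k\|\le2C\lbd_n\|\xi\|\mu_k^a$ for $n\le k<m$, then
   $\|P_mv_m\|\le C\lbd_n\|\xi\|\mu_m^a$.
\end{lemma}

\begin{proof}
   Let $u_k=v_k$ for $n\le k<m$ and $u_k=0$ for $k\ge m$. By variation of
   constants,
      $$ P_mv_m=\cA_{m,n}\xi+\sum_{k=n}^{m-1}G_{m,k}f_k(v_k)=(L\xi+Nu)_m.$$
   Since $\|u\|_n\le2C\lbd_n\|\xi\|\le R_n$ and $N0=0$, it follows
   from~\eqref{eq:key} and~\eqref{eq:delta} that
   $\|L\xi+Nu\|_n\le(D+2C\theta)\lbd_n\|\xi\|\le C\lbd_n\|\xi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
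   For $n\in\N$ and $\xi\in B_n(\delta\beta_n)$ define
      $$ \phi_n(\xi)=Q_nv^\xi_n=(Nv^\xi)_n.$$
   Then $\phi_n(0)=0$ and $\cF_{m,n}(\xi,\phi_n(\xi))=v^\xi_m$,
   so~\eqref{eq:decay} is the first inequality in~\eqref{eq:lip}.
   By~\eqref{eq:size} and~\eqref{eq:lip} we may apply~\eqref{eq:key} to $v^\xi$
   and $v^{\bar\xi}$ with $r=\nu_{n-1}^{-\eps/q}R_n$. This yields
      $$ \|\phi_n(\xi)-\phi_n(\bar\xi)\|
         \le\mu_n^a\,\theta\nu_{n-1}^{-\eps}\,C\lbd_n\|\xi-\bar\xi\|
         =C\theta\pfrac{\mu_n}{\mu_{n-1}}^a\|\xi-\bar\xi\|
         \le\|\xi-\bar\xi\|,$$
   and thus $\phi\in\cX_{\delta,\beta}$.

   \textit{Invariance.} Let
   $\xi\in B_n(\delta\tilde\beta_n/(CK))\subseteq B_n(\delta\beta_n)$, let
   $m\ge n$, and put $x=P_mv^\xi_m$. By~\eqref{eq:lip},
   Lemma~\ref{lem:stable} and~\eqref{eq:K},
      $$ \|x\|\le C\lbd_n\|\xi\|\mu_m^a
         <\frac{\delta}{K}\pfrac{\mu_m}{\mu_{n-1}}^a\beta_n
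         \le\delta\beta_m.$$
   The tail $(v^\xi_k)_{k\ge m}$ is a trajectory whose norm in $\cB_m$ is at
   most $R_n\le R_m$. It is therefore the trajectory that
   Lemma~\ref{lem:orbit} assigns to $x$ at time $m$. Hence
   $v^\xi_m=(x,\phi_m(x))$, which proves~\eqref{eq:inv}.

   \textit{Uniqueness.} Let $\psi\in\cX_{\delta,\beta}$,
   $\xi\in B_n(\delta\beta_n)$ and $v_m=\cF_{m,n}(\xi,\psi_n(\xi))$.
   By~\eqref{eq:size} and Lemma~\ref{lem:orbit}, we have
   $\psi_n(\xi)=\phi_n(\xi)$ as soon as
   \begin{equation}\label{eq:enough}
      \|v_m\|\le2C\lbd_n\|\xi\|\mu_m^a \quad\text{for all } m\ge n.
   \end{equation}
   If $\psi$ satisfies~\eqref{eq:decay}, even with $2C$ in place of $C$, we
   obtain~\eqref{eq:enough} by taking $\bar\xi=0$, and so $\psi=\phi$. Suppose
   instead that $\psi$ satisfies~\eqref{eq:inv} and that
   $\xi\in B_n(\delta\tilde\beta_n/(CK))$. Then each $v_m$ lies on the graph of
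   $\psi_m$, so $\|v_m\|\le2\|P_mv_m\|$, and~\eqref{eq:enough} follows from
   Lemma~\ref{lem:stable} by induction on $m$. (For $m=n$ the hypothesis of
   that lemma is empty.)
\end{proof}

The last induction works for every $\xi\in B_n(\delta\beta_n)$ whose trajectory
satisfies $\|Q_mv_m\|\le\|P_mv_m\|$ for all $m\ge n$. In particular,
$\psi=\phi$ if all trajectories starting on the graphs
$\cV_{\psi,n,\delta,\beta}$ stay on the graphs of the radial extensions of the
$\psi_m$ used in~\cite{BS-2012}. This is the invariance assumed
in~\cite[Lemma~2, part~1]{BS-2012}, on which the uniqueness argument of that
paper rests.

\section{Behavior under perturbations}\label{sec:pert}
The estimate of~\cite[Theorem~2]{BS-2012} also holds for the manifolds
constructed above. Given sequences $f$ and $\bar f$ satisfying~\eqref{eq:f}
with the same $c$ and $q$, let
   $$ d(f,\bar f)=\sup\set{\frac{\|f_k(u)-\bar f_k(u)\|}{\|u\|^{q+1}}:
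      k\in\N,\ u\in X\setminus\set{0}}.$$

\begin{theorem}
   Under the hypotheses of Theorem~\ref{thm:main}, suppose in addition that
   $C^{q+2}\delta^q\le1$. Let $\phi,\bar\phi\in\cX_{\delta,\beta}$ correspond
   to $f$ and $\bar f$. Then
      $$ \|\phi_n(\xi)-\bar\phi_n(\xi)\|\le d(f,\bar f)\,\|\xi\|$$
   for all $n\in\N$ and $\xi\in B_n(\delta\beta_n)$.
\end{theorem}

\begin{proof}
   Write $d=d(f,\bar f)$, and let $v=L\xi+Nv$ and $\bar v=L\xi+\bar N\bar v$ be
   the trajectories of Lemma~\ref{lem:orbit} for $f$ and $\bar f$.
   By~\eqref{eq:size} and~\eqref{eq:lip} we have
   $S_n\|\bar v\|_n^q\le(C\delta)^q\nu_{n-1}^{-\eps}$.
   Hence~\eqref{eq:key},~\eqref{eq:G} and~\eqref{eq:lip} give
      $$ (1-\theta)\|v-\bar v\|_n
         \le\|N\bar v-\bar N\bar v\|_n
         \le dDS_n\|\bar v\|_n^{q+1}
         \le dDC^{q+1}\delta^q\mu_{n-1}^{-a}\|\xi\|.$$
   Since $D\le(1-\theta)C$ and $\mu_n^a\le\mu_{n-1}^a$, we conclude that
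   \[
      \|\phi_n(\xi)-\bar\phi_n(\xi)\|=\|v_n-\bar v_n\|
      \le\mu_n^a\|v-\bar v\|_n\le C^{q+2}\delta^q\,d\,\|\xi\|\le d\,\|\xi\|.
      \qedhere
   \]
\end{proof}

\end{document}
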